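\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sym}{sym}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{{\rm i}}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\II}{\mathfrak I}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fq}{\mathfrak q}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{\sc Second-order operator-norm asymptotics for thin periodic elastic plates, uniform in the ratio of thickness to period}
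\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We approximate the resolvent of three-dimensional linearised elasticity in a plate of thickness $h$, with measurable moduli of period $\eps$, by that of a homogenised Kirchhoff--Love plate. No relation between $h$ and $\eps$ and no material symmetry is assumed. For the infinite plate in the bending scaling, the operator-norm error is $O(h^2+\eps^2)$, without correctors or smoothing. The corresponding estimate of Cherednichenko and Vel\v{c}i\'c is $O(\eps)$ and requires $h\sim\eps$. For a bounded clamped plate we obtain the error $O(h+\eps)$ under the classical scaling of loads and displacements. Both orders are optimal. We also settle the conjecture of the same authors on the regimes $h\ll\eps$ and $h\gg\eps$.
\end{abstract}

\section{Introduction}

This paper concerns the resolvent equation
\begin{equation}\label{res}
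\tau\A^{h,\eps}u+u=F,\qquad \tau>0,
\end{equation}
where $\A^{h,\eps}$ is the operator of linearised elasticity in a plate of thickness $h$ whose moduli have period $\eps$ along the plate. We ask how accurately a two-dimensional model with constant coefficients describes $u$ when the load $F$ is only square integrable.

\subsection{Operator estimates in periodic homogenisation}

For second-order elliptic systems in the whole space, the resolvent differs from the homogenised resolvent by $O(\eps)$ in the $L^2$ operator norm. This is due to Birman and Suslina \cite{BS}; another proof was given by Zhikov and Pastukhova \cite{ZP}. The same order holds in smooth bounded domains, see \cite{Griso06,Suslina,SZ}. Scalar fourth-order operators with real symmetric coefficients behave better. For them the term of order $\eps$ vanishes and the error is $O(\eps^2)$, see Pastukhova \cite[Section 1]{Past} and the references there, and Sloushch and Suslina \cite{SS}.

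\subsection{Homogenisation of thin plates}

The effective tensor of a periodic plate depends on the ratio $h/\eps$, see Caillerie \cite{Caill}. Operator estimates for this problem were obtained by Cherednichenko and Vel\v{c}i\'c \cite{CV}, for an infinite plate with $h\sim\eps$ and $\tau=\eps^{-\gamma}$, $\gamma\ge-2$. Their general theorem bounds the error of a smoothed Kirchhoff--Love approximation to \eqref{res} by
\begin{equation}\label{old}
C\eps^{(\gamma+2)/2}\|F\|\ \ \text{(horizontal components)},\qquad
C\eps^{(\gamma+2)/4}\|F\|\ \ \text{(vertical component)}.
\end{equation}
They reach the order $\eps^{(\gamma+2)/2}$ in the vertical component after adding two correctors. Their constants depend on upper and lower bounds for $h/\eps$. In \cite[Section 1.4]{CV} they conjecture that, for $h\ll\eps$ and $h\gg\eps$, the operator-norm asymptotics is given by performing dimension reduction and homogenisation one after the other. They also suggest that there should be a theory for bounded plates.

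\subsection{Comparison with earlier results}

We improve the main results of \cite{CV} in three ways.
\begin{enumerate}
\item The exponent $(\gamma+2)/4$ in \eqref{old} is doubled, with no correctors and no smoothing. The new exponent is optimal (Theorems \ref{T1} and \ref{T2}).
\item The estimate holds for every ratio $h/\eps$, with a constant that depends only on the ellipticity bound. This proves the above conjecture in the bending scaling $\tau=h^{-2}$. For $\tau=1$ the conjecture holds if $\eps^2\ll h$, and it can fail if $h\sim\eps^2$ (Theorem \ref{T4} and Remark \ref{Rconj}).
\item We prove an operator estimate of optimal order for bounded clamped plates, again for every ratio (Theorem \ref{T3}).
\end{enumerate}

The method of \cite{CV} has since been applied to infinite rods with $h=\eps$, with the same two exponents as in \eqref{old}, see \cite{CVZ}, and to bulk elasticity \cite{LZ1,LZ2}. For bounded periodic plates, expansions with load-dependent error bounds are given in \cite{Pan}. Ehrlacher, Leb\'ee, Legoll and Lesage \cite{ELLL} prove strong convergence of two-scale expansions for clamped elastic plates with $h=\eps$, under material symmetries and with one in-plane variable. We are not aware of earlier operator-norm estimates for periodic elastic plates that are uniform in $h/\eps$, or that have the optimal order on a bounded domain.

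\subsection{Structure of the paper}

The results are stated in Section \ref{Sform}. Section \ref{Sstrat} contains the preliminary reductions and describes the method. Sections \ref{Saux} and \ref{Sasym} analyse the Floquet fibres. The theorems are proved in Section \ref{Sinf} (infinite plate), Section \ref{Scl} (clamped plate) and Section \ref{Sext} (extreme ratios).

\subsection{Notation}

We set $I=(-1/2,1/2)$, $\Pi=\R^2\times I$ and $Q=[0,1)^2\times I$. Points of $\Pi$ are written $(x,z)$, with $x\in\R^2$, and $\nabla=(\partial_1,\partial_2)$ is the in-plane gradient. Vectors are written $U=(U',U_3)$; a prime never denotes a derivative. The index $\alpha$ takes the values $1,2$. The thickness average is $\av U=\int_IU\,dz$.

The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ stand for the complex $L^2$ inner product (linear in the first argument) and norm, and $\|\cdot\|$ also denotes the $L^2\to L^2$ operator norm. The map $\II$ extends a $2\times2$ matrix by zeros to a $3\times3$ matrix. For a pair $M=(M_1,M_2)$ of symmetric $2\times2$ matrices we put $\II_zM=\II(M_1-zM_2)$. Throughout,
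\[
\ell=\max\{h,\eps\},\qquad \kappa=h/\eps,\qquad \Lambda={\rm diag}(h,h,1).
\]
Positive constants $C,c$ depend only on the number $\nu$ below and, for bounded plates, on the domain.

\section{Problem formulation and main results}\label{Sform}

Let $A(y,z)$, $(y,z)\in\Pi$, be a real measurable elasticity tensor, $\mathbb Z^2$-periodic in $y$. We assume that $A_{ijkl}=A_{klij}=A_{jikl}$ and that
\[
\nu|\sigma|^2\le A\sigma:\sigma\le\nu^{-1}|\sigma|^2\quad\text{a.e., for all real symmetric }\sigma .
\]
After rescaling the thickness to one, the elasticity operator $\A^{h,\eps}$ is the self-adjoint operator in $L^2(\Pi)^3$ with quadratic form
\[
\bigl(A^\eps e^h(u),e^h(u)\bigr),\quad u\in H^1(\Pi)^3,\qquad
A^\eps=A(x/\eps,z),\quad e^h(u)=\sym\bigl(\partial_1u\,|\,\partial_2u\,|\,h^{-1}\partial_zu\bigr).
\]
The effective tensor is defined by
\begin{equation}\label{L}
\LL_\kappa M:M=\inf_\psi\int_QA\bigl(\II_zM+e^\kappa(\psi)\bigr):\bigl(\II_zM+e^\kappa(\psi)\bigr),
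\end{equation}
where $\psi$ ranges over the $y$-periodic fields in $H^1(Q,\R^3)$. The fields $\II_zM$ and $e^\kappa(\psi)$ are orthogonal in $L^2(Q)$, so that
\begin{equation}\label{Lb}
\tfrac{\nu}{12}|M|^2\le\LL_\kappa M:M\le\nu^{-1}|M|^2 .
\end{equation}
Let $\A^{\rm hom}=(\sym\nabla,h\nabla^2)^*\LL_\kappa(\sym\nabla,h\nabla^2)$ be the operator in $L^2(\R^2)^3$ with form domain $H^1(\R^2)^2\times H^2(\R^2)$. The Kirchhoff--Love map and its adjoint are
\[
J_hm=(m'-hz\nabla m_3,\,m_3),\qquad J_h^*F=\bigl(\av{F'},\,\av{F_3}+h\,{\rm div}\av{zF'}\bigr).
\]
For $F\in L^2(\Pi)^3$, the distribution $J_h^*F$ belongs to the dual of the form domain. Hence
\begin{equation}\label{D}
D(\tau)=(\tau\A^{h,\eps}+1)^{-1}-J_h(\tau\A^{\rm hom}+1)^{-1}J_h^*
\end{equation}
is a bounded self-adjoint operator in $L^2(\Pi)^3$. We also use the orthogonal projection $P_0F=(F'-\av{F'},0)$.

The bending waves relevant to \eqref{res} have length of order $L=(\tau h^2)^{1/4}$. The natural small parameters are therefore
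\[
\eta=\ell/L,\qquad\theta=h/L\le\eta .
\]

\begin{theorem}\label{T1}
There is $C=C(\nu)$ such that, for all $h,\eps,\tau>0$ with $\eta\le1$,
\begin{equation}\label{main}
\|D(\tau)\|\le C\eta^2=C\,\frac{\max\{h,\eps\}^2}{h\sqrt\tau}.
\end{equation}
Moreover,
\begin{equation}\label{main2}
\|D(\tau)P_0\|\le C\theta\eta,\qquad \|P_0D(\tau)P_0\|\le C\theta^2\eta .
\end{equation}
In particular, $\|D(h^{-2})\|\le C(h^2+\eps^2)$ for all $h,\eps\in(0,1]$.
\end{theorem}

\begin{remark}
1. If $h=\eps$ and $\tau=\eps^{-\gamma}$, then $\eta=\theta=\eps^{(\gamma+2)/4}$, and \eqref{main} gives the order $\eps^{(\gamma+2)/2}$ for all three components. The approximation in \cite{CV} is the one in \eqref{D}, composed with the Fourier cut-off to $[-\pi/\eps,\pi/\eps)^2$. By Lemma \ref{Lhigh}, the theorem holds with or without this cut-off.

2. For planar-symmetric materials, \cite{CV} also treats loads $(\eps^{-\delta}F',F_3)$, $\delta\ge0$, with $F'$ odd and $F_3$ even in $z$. The horizontal displacements are then odd. Theorem \ref{T1} recovers the horizontal bound $\eta^2\max\{\eta\eps^{-\delta},1\}$ of \cite{CV}, and it replaces the vertical bound $\max\{\eta^2\eps^{-\delta},\eta\}$ by $\eta^2\eps^{-\delta}$.
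\end{remark}

The order in \eqref{main} cannot be improved for any ratio $h/\eps$, even by changing the effective equation.

\begin{theorem}\label{T2}
There are a smooth, planar-symmetric tensor $A=A(y_1)$ and constants $c,\eta_0>0$ with the following property. If $\eta\le\eta_0$ and $\mathcal T$ is any bounded Fourier multiplier in $L^2(\R^2)$, then
\[
\sup_{\|f\|_{L^2(\R^2)}=1}\Bigl\|\bigl((\tau\A^{h,\eps}+1)^{-1}(0,0,f)\bigr)_3-\mathcal Tf\Bigr\|_{L^2(\Pi)}\ge c\eta^2 .
\]
In particular, $\|D(\tau)\|\ge c\eta^2$.
\end{theorem}

Next, let $\omega\subset\R^2$ be a bounded domain with $C^\infty$ boundary. Define $\A_\omega^{h,\eps}$ and $\A_\omega^{\rm hom}$ by the same forms as above, on the domains
\[
V_\omega=\{u\in H^1(\omega\times I)^3:\ u=0\text{ on }\partial\omega\times I\}\quad\text{and}\quad H_0^1(\omega)^2\times H^2_0(\omega),
\]
and define $D_\omega(\tau)$ as in \eqref{D}.

\begin{theorem}\label{T3}
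There is $C=C(\nu,\omega)$ such that, for all $h,\eps\in(0,1]$,
\[
\bigl\|\Lambda^{-1}D_\omega(h^{-2})\Lambda^{-1}\bigr\|\le C\max\{h,\eps\}.
\]
For a suitable smooth tensor $A=A(y_1)$, the left-hand side is at least $c\max\{h,\eps\}$ for all sufficiently small $h$ and $\eps$.
\end{theorem}

The factors $\Lambda^{-1}$ express the classical plate scaling \cite{Ciarlet}: horizontal loads may be of order $h^{-1}$, and horizontal displacements are measured in units of $h$. The proof also gives an energy estimate with a corrector, see \eqref{energy}.

To describe the extreme ratios, let $\mathcal R_0$ and $\mathcal R_\infty$ be the closures in $L^2(Q)$ of the sets of fields
\begin{equation}\label{R}
\II\bigl(\sym\nabla a(y)-z\nabla^2\phi(y)\bigr)+\sym\bigl(b(y,z)\otimes e_3\bigr)
\quad\text{and}\quad
\sym\bigl(\partial_1\varphi(y,z)\,|\,\partial_2\varphi(y,z)\,|\,b(z)\bigr),
\end{equation}
respectively, where all functions are smooth and $y$-periodic. Define $\LL_0$ and $\LL_\infty$ by \eqref{L}, with $e^\kappa(\psi)$ replaced by an element of $\mathcal R_0$ or $\mathcal R_\infty$. Both tensors satisfy \eqref{Lb}. Minimising first in $b$ shows that $\LL_0$ is the homogenised tensor of the periodic Kirchhoff--Love plate. Minimising first in $\varphi$ shows that $\LL_\infty$ is the plate tensor of the homogenised three-dimensional material.

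\begin{theorem}\label{T4}
Let $s\in\{0,\infty\}$, and define $D^s$, $D^s_\omega$ with $\LL_s$ in place of $\LL_\kappa$. Under the assumptions of Theorems \ref{T1} and \ref{T3}, respectively,
\[
\|D^s(\tau)\|\le C\bigl(\eta^2+|\LL_\kappa-\LL_s|\bigr),\qquad
\|\Lambda^{-1}D^s_\omega(h^{-2})\Lambda^{-1}\|\le C\bigl(\ell+|\LL_\kappa-\LL_s|\bigr).
\]
Here $\LL_\kappa\to\LL_s$ as $\kappa\to s$.
\end{theorem}

\begin{remark}\label{Rconj}
The two iterated models thus give the operator-norm asymptotics whenever $\eta\to0$. For $\tau=h^{-2}$ this only requires $h,\eps\to0$. For $\tau=1$ it also requires $\eps^2/h\to0$, and this condition cannot be dropped. Indeed, for $h=\eta_0^{-2}\eps^2$ and small $\eps$ we have $\eta=\eta_0$, so the error in Theorem \ref{T2} does not tend to zero.
\end{remark}

\section{Strategy for the proofs}\label{Sstrat}

\subsection{Scaling}

Under the unitary dilation associated with $x\mapsto x/L$, the operators $\A^{h,\eps}$ and $\A^{\rm hom}$ become $L^{-2}$ times the same operators with parameters $h/L$, $\eps/L$. The map $J_h$ becomes $J_{h/L}$, while $\kappa$ and $P_0$ are unchanged. Since $\tau L^{-2}=(h/L)^{-2}$, we may and do assume from now on that
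\[
\tau=h^{-2},\qquad\theta=h,\qquad\eta=\ell\le1 .
\]
Put $\fe(U)=h^{-1}e^h(\Lambda U)$. The upper left $2\times2$ block of $\fe(U)$ is $\sym\nabla U'$, and
\[
\fe(U)_{\alpha3}=\frac{\partial_zU_\alpha+\partial_\alpha U_3}{2h},\qquad \fe(U)_{33}=\frac{\partial_zU_3}{h^2}.
\]
Write $J=J_1$ and $\DD m=(\sym\nabla m',\nabla^2m_3)$, so that $\fe(Jm)=\II_z\DD m$. On the respective form domains, consider the problems
\begin{align}
\fq(U,\Phi)&:=\bigl(A^\eps\fe(U),\fe(\Phi)\bigr)+(\Lambda U,\Lambda\Phi)=(F,\Phi)\qquad\forall\Phi,\label{P}\\
\fq^{\rm hom}(m,n)&:=(\LL_\kappa\DD m,\DD n)+(\Lambda m,\Lambda n)=(F,Jn)\qquad\forall n,\label{Ph}
\end{align}
and set $GF=U$, $G^{\rm hom}F=Jm$. Since $J_h\Lambda=\Lambda J$, we have
\begin{equation}\label{DG}
D(h^{-2})=\Lambda(G-G^{\rm hom})\Lambda .
\end{equation}
The same identity holds for the clamped plate.

\subsection{Floquet transform}

Let $L^2_\#$ and $H_\#$ be the spaces of $\eps\mathbb Z^2$-periodic vector fields on $\Pi$ that belong to $L^2$, respectively $H^1$, on a period cell. The cell is given total measure one. Let $H_0\subset H_\#$ consist of the fields with zero mean over the cell. Denoting the unitary Fourier transform in $x$ by a hat, put
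\[
U_\xi(x,z)=\sum_{j\in\mathbb Z^2}\widehat U(\xi+2\pi j/\eps,z)\,{\rm e}^{2\pi\ii j\cdot x/\eps},\qquad \xi\in[-\pi/\eps,\pi/\eps)^2 .
\]
The map $U\mapsto(U_\xi)$ is unitary from $L^2(\Pi)^3$ onto the direct integral of the spaces $L^2_\#$. It commutes with multiplication by periodic functions and turns $\fe$ into $\fe_\xi(u)={\rm e}^{-\ii\xi\cdot x}\fe({\rm e}^{\ii\xi\cdot x}u)$. The cell mean of $U_\xi$ is the Fourier transform of $\av U$ at $\xi$.

The operators $G$ and $G^{\rm hom}$ decompose into fibres $G_\xi$ and $G_\xi^{\rm hom}$, and $G_\xi^{\rm hom}$ acts separately on each mode $j$. The symbol of $\DD$ is $\DD_\xi m=(\ii\sym(\xi\otimes m'),-m_3\,\xi\otimes\xi)$. It satisfies
\begin{equation}\label{symb}
|\xi||m'|+|\xi|^2|m_3|\le C|\DD_\xi m|,\qquad m\in\mathbb C^3 .
\end{equation}

\subsection{Main ideas}

As in \cite{CV}, Korn inequalities reduce the problem to long waves and to three Kirchhoff--Love amplitudes. We then compare quadratic forms on the sum of this three-dimensional space and a complement. Splittings of this kind are used for general degenerating problems in \cite{CKS}.

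Two further steps are needed. First, if $h\ll\eps$, then $\fe_\xi$ is not a small perturbation of $\fe$ throughout the range $\ell|\xi|\ll1$, because it contains the shear term $\ii\xi u_3/(2h)$. We remove this difficulty by applying the Floquet exponential through a product that preserves Kirchhoff--Love fields. The perturbation then has relative size $\ell|\xi|$, for every $\kappa$.

Second, the first-order term of this perturbation vanishes between vertical loads, because $A$ is real. This is the mechanism behind the scalar results in \cite{Past,SS}. It persists for the coupled plate system because vertical loads act on only one of the three amplitudes. Horizontal loads supply an additional factor $h$.

For the clamped plate we follow the scheme of smoothing, boundary cut-off and duality developed in \cite{ZP,Griso06,Suslina,SZ}. The same product makes this scheme uniform in $\kappa$.

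\section{Auxiliary results}\label{Saux}

\subsection{Korn inequalities}

The next lemma is a version, for a single Fourier mode, of known Korn inequalities for plates, cf.\ \cite{Griso08,CV}.

\begin{lemma}\label{LK}
Let $k\in\R^2\setminus\{0\}$, $\varphi\in H^1(I)^3$ and $\Sigma(z)={\rm e}^{-\ii k\cdot x}\fe({\rm e}^{\ii k\cdot x}\varphi)$. With norms in $L^2(I)$,
\begin{gather}
|k|\,\|\varphi'\|\le C\|\Sigma\|,\qquad |k|\,\|\varphi_3\|\le C(h+|k|^{-1})\|\Sigma\|,\label{K1}\\
\|\varphi_3-\av{\varphi_3}\|\le h^2\|\Sigma\|,\qquad
\bigl\|\varphi'-\av{\varphi'}+\ii zk\av{\varphi_3}\bigr\|\le Ch\|\Sigma\|.\label{K2}
\end{gather}
\end{lemma}

\begin{proof}
Rotate the plane so that $k=(|k|,0)$. Then
\[
\ii|k|\varphi_1=\Sigma_{11},\quad \ii|k|\varphi_2=2\Sigma_{12},\quad
\partial_z\varphi_1+\ii|k|\varphi_3=2h\Sigma_{13},\quad\partial_z\varphi_3=h^2\Sigma_{33}.
\]
This gives the first inequality in \eqref{K1} and, by the Poincar\'e inequality, the first one in \eqref{K2}.

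Divide $I$ into intervals $I_j=(z_j,z_j+d)$ of length $d=1/\lceil h|k|\rceil$. Fix $\rho\in C_0^\infty(0,1)$ with integral one, and set $\rho_j(z)=d^{-1}\rho((z-z_j)/d)$ and $c_j=\int\rho_j\varphi_3$. Then
\[
\|\varphi_3-c_j\|_{L^2(I_j)}\le Cdh^2\|\Sigma\|_{L^2(I_j)},\qquad
\ii|k|c_j=2h\int\rho_j\Sigma_{13}+\int\varphi_1\partial_z\rho_j .
\]
Consequently,
\[
|k|\,\|\varphi_3\|_{L^2(I_j)}\le C\Bigl(dh^2|k|+h+\frac1{d|k|}\Bigr)\|\Sigma\|_{L^2(I_j)}\le C(h+|k|^{-1})\|\Sigma\|_{L^2(I_j)}.
\]
Squaring and summing completes the proof of \eqref{K1}.

Finally, $\partial_z(\varphi_\alpha+\ii zk_\alpha\av{\varphi_3})=2h\Sigma_{\alpha3}-\ii k_\alpha(\varphi_3-\av{\varphi_3})$. The last term has norm at most $Ch\|\Sigma\|$: use the first part of \eqref{K2} if $h|k|\le1$, and \eqref{K1} otherwise. The Poincar\'e inequality gives the second part of \eqref{K2}.
\end{proof}

It follows that
\begin{equation}\label{K0}
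\|\psi'\|+\|\nabla\psi_3\|\le C\ell\|\fe(\psi)\|,\qquad\|\psi_3\|\le C\ell^2\|\fe(\psi)\|,\qquad\psi\in H_0 .
\end{equation}
Indeed, the non-zero modes of $\psi$ have $|k|\ge2\pi/\ell$, and \eqref{K1} applies. The zero mode $\varphi(z)$ has zero mean and satisfies $\partial_z\varphi_\alpha=2h\Sigma_{\alpha3}$ and $\partial_z\varphi_3=h^2\Sigma_{33}$.

\subsection{A product preserving Kirchhoff--Love fields}

For a smooth scalar function $\zeta(x)$ and a vector field $U$, define
\[
\zeta\star U=\zeta U-z\av{U_3}(\nabla\zeta,0).
\]
Thus $\zeta\star Jm=J(\zeta m)$. Differentiation gives
\begin{equation}\label{prod}
\fe(\zeta\star U)=\zeta\,\fe(U)+B(\nabla\zeta)U-z\av{U_3}\II(\nabla^2\zeta),
\end{equation}
where
\[
B(p)U=\begin{pmatrix}\sym\bigl(p\otimes(U'-z\nabla\av{U_3})\bigr)&\dfrac{U_3-\av{U_3}}{2h}\,p\\[0.8em]
\dfrac{U_3-\av{U_3}}{2h}\,p^\top&0\end{pmatrix}.
\]
For a.e.\ $x$, the Poincar\'e inequality in $z$ yields
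\begin{equation}\label{Bb}
\|B(p)U\|_{L^2(I)}\le C|p|\bigl(\|U'\|_{L^2(I)}+\|\nabla U_3\|_{L^2(I)}+h\|\fe(U)\|_{L^2(I)}\bigr).
\end{equation}
No negative power of $h$ appears in this bound.

\subsection{Structure of the field on a fibre}

Define
\[
T_\xi\varphi={\rm e}^{-\ii\xi\cdot x}\bigl({\rm e}^{\ii\xi\cdot x}\star\varphi\bigr)=\varphi-\ii z\av{\varphi_3}(\xi,0).
\]
This is a bijection of $H_\#$ that preserves the third component and the cell mean. Every $u\in H_\#$ therefore has a unique representation
\[
u=T_\xi(m+\psi),\qquad X=(m,\psi)\in\mathcal X:=\mathbb C^3\times H_0,
\]
in which $m$ is the cell mean of $u$. By \eqref{prod},
\begin{equation}\label{split}
\fe_\xi(u)=\EE X+\ii B(\xi)\psi+z\av{\psi_3}\II(\xi\otimes\xi),\qquad \EE X:=\II_z\DD_\xi m+\fe(\psi).
\end{equation}
The two terms of $\EE X$ are orthogonal, since $\sym\nabla\psi'$ has zero mean in $x$ for a.e.\ $z$. Together with \eqref{K0} and \eqref{Bb}, this gives
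\begin{equation}\label{pert}
\|B(\xi)\psi\|\le C\ell|\xi|\,\|\EE X\|,\qquad\|z\av{\psi_3}\II(\xi\otimes\xi)\|\le C\ell^2|\xi|^2\|\EE X\| .
\end{equation}
We can thus fix an absolute constant $t_0\in(0,1]$ such that
\begin{equation}\label{equiv}
\tfrac12\|\EE X\|\le\|\fe_\xi(u)\|\le2\|\EE X\|\qquad\text{whenever }\ell|\xi|\le t_0 .
\end{equation}
For these $\xi$ we equip $\mathcal X$ with the norm $\tn X^2=\|\EE X\|^2+|\Lambda m|^2$. By \eqref{symb} and \eqref{K0},
\begin{gather}
(h+|\xi|)|m'|+(1+|\xi|^2)|m_3|\le C\tn X,\label{mb}\\
\|(T_\xi\psi)'\|\le C\ell\|\EE X\|,\qquad\|(T_\xi\psi)_3\|\le C\ell^2\|\EE X\|.\label{psib}
\end{gather}
Since $u-m=-\ii zm_3(\xi,0)+T_\xi\psi$, we also have
\begin{equation}\label{mass}
\|\Lambda(u-m)\|\le C\ell\tn X .
\end{equation}

For a pair $M$ of symmetric matrices, the corrector $N[M]\in H_0$ is the solution of
\[
\bigl(A^\eps(\II_zM+\fe(N[M])),\fe(\varphi)\bigr)=0\qquad\forall\varphi\in H_0 .
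\]
It is linear in $M$, and $\|\fe(N[M])\|\le C|M|$. The substitution $\widetilde\psi(y,z)=(h\eps)^{-1}\Lambda\psi(\eps y,z)$ turns $\fe(\psi)$ into $e^\kappa(\widetilde\psi)$. Hence \eqref{L} implies that
\begin{equation}\label{cell}
\bigl(A^\eps(\II_zM+\fe(N[M])),\,\II_z\widetilde M+\fe(\varphi)\bigr)=\LL_\kappa M:\overline{\widetilde M}
\qquad\text{for all }\widetilde M\text{ and all }\varphi\in H_0 .
\end{equation}

\section{Solution asymptotics on the fibres}\label{Sasym}

\subsection{Short waves}

\begin{lemma}\label{Lhigh}
If $\ell|\xi|>t_0$, then $\|G_\xi\|\le C\ell^2$. The restriction of $G^{\rm hom}$ to the frequencies $|k|>t_0/\ell$ also has norm at most $C\ell^2$.
\end{lemma}

\begin{proof}
Every frequency $k=\xi+2\pi j/\eps$ in the fibre satisfies $|k|\ge|\xi|$. If $\ell|\xi|>t_0$, then \eqref{K1} gives $\|u\|\le C\ell\|\fe_\xi(u)\|$ on $H_\#$. Testing the equation for $u=G_\xi f$ with $u$, we obtain $\|u\|^2\le C\ell^2\|f\|\|u\|$.

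The symbol of $J$ at the frequency $k$ is the map $n\mapsto T_kn$, $n\in\mathbb C^3$. For $|k|>t_0/\ell$, inequality \eqref{symb} gives $\|T_kn\|\le C\ell|\DD_kn|$. The same test, applied to \eqref{Ph}, proves the second claim.
\end{proof}

\subsection{Long waves}

Let $\ell|\xi|\le t_0$. For $X=(m,\psi)$ and $Y=(n,\varphi)$ in $\mathcal X$, put $u=T_\xi(m+\psi)$, $v=T_\xi(n+\varphi)$, and define the Hermitian forms
\begin{align*}
\fa(X,Y)&=\bigl(A^\eps\fe_\xi(u),\fe_\xi(v)\bigr)+(\Lambda u,\Lambda v),\\
\fb(X,Y)&=(A^\eps\EE X,\EE Y)+\Lambda m\cdot\Lambda\overline n,\\
\fc(X,Y)&=\bigl(\ii A^\eps B(\xi)\psi,\EE Y\bigr)+\bigl(A^\eps\EE X,\ii B(\xi)\varphi\bigr).
\end{align*}
Since $m$ and $n$ are the cell means of $u$ and $v$,
\[
(\Lambda u,\Lambda v)=\Lambda m\cdot\Lambda\overline n+\bigl(\Lambda(u-m),\Lambda(v-n)\bigr).
\]
By this identity and \eqref{equiv}, the forms $\fa$ and $\fb$ are uniformly coercive in $\tn\cdot$. We regard forms as operators from $(\mathcal X,\tn\cdot)$ to its antidual, and write $\|\cdot\|_*$ for the associated norms of operators and functionals. Relations \eqref{split}, \eqref{pert} and \eqref{mass} show that
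\begin{equation}\label{abc}
\fa=\fb+\fc+\fr,\qquad\|\fc\|_*\le C\ell|\xi|,\qquad\|\fr\|_*\le C\ell^2(1+|\xi|)^2 .
\end{equation}
We have $\ell(1+|\xi|)\le2$ and
\[
\fa^{-1}=\fb^{-1}-\fb^{-1}(\fc+\fr)\fb^{-1}+\fb^{-1}(\fc+\fr)\fa^{-1}(\fc+\fr)\fb^{-1}.
\]
Therefore
\begin{equation}\label{inv}
\|\fa^{-1}-\fb^{-1}+\fb^{-1}\fc\,\fb^{-1}\|_*\le C\ell^2(1+|\xi|)^2 .
\end{equation}

For $f\in L^2_\#$, define
\[
l_f(Y)=(f,T_\xi n),\qquad r_f(Y)=(f,T_\xi\varphi),\qquad X_f=(m_f,\psi_f)=\fb^{-1}l_f .
\]

\begin{proposition}\label{Pfib}
If $\ell|\xi|\le t_0$ and $\|f\|,\|g\|\le1$, then
\begin{multline*}
\bigl|\bigl((G_\xi-G_\xi^{\rm hom})f,g\bigr)+\fc(X_f,X_g)\bigr|\\
\le C\Bigl(\ell^2+\ell^2(1+|\xi|)^2\|l_f\|_*\|l_g\|_*+\|l_f\|_*\|r_g\|_*+\|r_f\|_*\|l_g\|_*+\|r_f\|_*\|r_g\|_*\Bigr).
\end{multline*}
\end{proposition}

\begin{proof}
Testing $\fb X_f=l_f$ with $(0,\varphi)$ gives $\psi_f=N[\DD_\xi m_f]$. By \eqref{cell}, testing with $(n,0)$ then gives
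\[
\LL_\kappa\DD_\xi m_f:\overline{\DD_\xi n}+\Lambda m_f\cdot\Lambda\overline n=(f,T_\xi n),
\]
which is \eqref{Ph} at the frequency $\xi$. Thus $T_\xi m_f$ is the mode $j=0$ of $G_\xi^{\rm hom}f$. The other modes have $|k|\ge\pi/\eps>t_0/\ell$, and Lemma \ref{Lhigh} applies to them. Hence
\[
(G^{\rm hom}_\xi f,g)=\overline{l_g(\fb^{-1}l_f)}+O(\ell^2),\qquad
(G_\xi f,g)=\overline{(l_g+r_g)\bigl(\fa^{-1}(l_f+r_f)\bigr)} .
\]
The terms containing $r_f$ or $r_g$ are estimated using $\|\fa^{-1}\|_*\le C$. For the remaining term we use \eqref{inv} and the identity $\overline{l_g(\fb^{-1}\fc\,\fb^{-1}l_f)}=\fc(X_f,X_g)$.
\end{proof}

\begin{lemma}\label{Lzero}
If $f'=g'=0$, then $\fc(X_f,X_g)=0$.
\end{lemma}

\begin{proof}
Both $l_f$ and $l_g$ are multiples of the functional $l_{e_3}(Y)=\overline{n_3}$. It therefore suffices to show that $\fc(X_{e_3},X_{e_3})=0$. Consider the real subspace
\[
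\mathcal X_\R=\{(m,\psi)\in\mathcal X:\ \ii m'\in\R^2,\ m_3\in\R,\ \psi\text{ is real-valued}\},\qquad\mathcal X=\mathcal X_\R\oplus\ii\mathcal X_\R .
\]
For $X\in\mathcal X_\R$, the fields $\EE X$ and $B(\xi)\psi$ are real. In particular, $\fb$ and $l_{e_3}$ are real on $\mathcal X_\R$. By the Lax--Milgram lemma there is $X\in\mathcal X_\R$ such that $\fb(X,Y)=l_{e_3}(Y)$ for all $Y\in\mathcal X_\R$. By antilinearity this holds for all $Y\in\mathcal X$, so $X=X_{e_3}$. Hence
\[
\fc(X_{e_3},X_{e_3})=2\,{\rm Re}\Bigl\{\ii\bigl(A^\eps B(\xi)\psi_{e_3},\EE X_{e_3}\bigr)\Bigr\}=0. \qedhere
\]
\end{proof}

\section{Norm-resolvent estimates for the infinite plate}\label{Sinf}

\subsection{Proof of Theorem \ref{T1}}

Write $\Delta_\xi=G_\xi-G_\xi^{\rm hom}$. In view of \eqref{DG} and the identity $\Lambda P_0=P_0\Lambda=hP_0$, we must prove that, uniformly in $\xi$,
\begin{equation}\label{goal}
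\|\Lambda\Delta_\xi\Lambda\|\le C\ell^2,\qquad\|\Lambda\Delta_\xi P_0\|+\|P_0\Delta_\xi P_0\|\le C\ell .
\end{equation}
For $\ell|\xi|>t_0$ this follows from Lemma \ref{Lhigh}. For $\ell|\xi|\le t_0$ we distinguish three types of load. Inequalities \eqref{mb} and \eqref{psib} give the following bounds.
\[
\begin{array}{l|l|l|l}
\text{type}&\text{definition}&\text{bound for }\|l_f\|_*&\text{bound for }\|r_f\|_*\\ \hline
\text{V}&f'=0,\ \|f\|\le1&C(1+|\xi|^2)^{-1}&C\ell^2\\
\text{H}&f_3=0,\ \|f\|\le h&Ch(h+|\xi|)^{-1}&Ch\ell\\
\text{M}&f=P_0f,\ \|f\|\le1&C|\xi|(1+|\xi|^2)^{-1}&C\ell
\end{array}
\]
For type H we used $|\xi|/(1+|\xi|^2)\le2/(h+|\xi|)$. For type M we used that $f$ is orthogonal to constant vectors.

In all three cases $\|l_f\|_*\le C(1+|\xi|)^{-1}$. If each of $f,g$ is of one of these types, Proposition \ref{Pfib} therefore gives
\begin{equation}\label{fin}
|(\Delta_\xi f,g)|\le C\bigl(\ell^2+\|r_f\|_*+\|r_g\|_*\bigr)+|\fc(X_f,X_g)| .
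\end{equation}
By \eqref{abc}, $|\fc(X_f,X_g)|\le C\ell|\xi|\,\|l_f\|_*\|l_g\|_*$. This is always at most $C\ell$, and it is at most $Ch\ell\le C\ell^2$ if one of the loads is of type H. If both loads are of type V, then $\fc(X_f,X_g)=0$ by Lemma \ref{Lzero}.

Thus the right-hand side of \eqref{fin} is always $O(\ell)$, and it is $O(\ell^2)$ when both loads are of type V or H. If $\|f\|\le1$, then $\Lambda f$ is the sum of a load of type V and a load of type H, while $P_0f$ is of type M. This proves \eqref{goal}. \qed

\subsection{Optimality: proof of Theorem \ref{T2}}\label{Sex}

Let $\sigma_*=e_1\otimes e_1$ and $q\in\{0,1\}$. We define $A$ through its inverse:
\[
A^{-1}\sigma=\sigma+(\sigma:K)\sigma_*+(\sigma:\sigma_*)K,\qquad
K=\tfrac18\Bigl(\tfrac12\cos(2\pi y_1)\,\sigma_*+e_3\otimes e_3+q\sym(e_1\otimes e_3)\Bigr).
\]
Since $|K|<1/4$, this tensor is admissible with $\nu=1/2$. For $q=0$ it is planar-symmetric in the sense of \cite{CV}: the entries in which the index $3$ occurs an odd number of times vanish. The case $q=1$ will be used in Section \ref{Scl}.

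Define $N^*\in H_0$ by $N_2^*=0$ and
\[
8N_1^*=\frac{\eps z}{2\pi}\sin\frac{2\pi x_1}\eps+\frac{qh}2\Bigl(z^2-\frac1{12}\Bigr),\qquad
8N_3^*=\frac{\eps^2}{4\pi^2}\cos\frac{2\pi x_1}\eps+\frac{h^2}2\Bigl(z^2-\frac1{12}\Bigr).
\]
Direct calculation gives
\begin{equation}\label{Nstar}
\fe(N^*)=\frac z8\Bigl(\cos\frac{2\pi x_1}{\eps}\,\sigma_*+e_3\otimes e_3+q\sym(e_1\otimes e_3)\Bigr),\qquad
A^\eps\bigl(z\sigma_*+\fe(N^*)\bigr)=z\sigma_* .
\end{equation}
The field $z\sigma_*$ is orthogonal to $\fe(\varphi)$ for every $\varphi\in H_0$, so $N^*=N[(0,-\sigma_*)]$. The two terms of $N^*_3$ are orthogonal, so $\|N_3^*\|\ge c\ell^2$.

Let $\ell<t_0$, and put $(m^\xi,\psi^\xi)=\fa^{-1}l_{e_3}$ for $\xi$ near $\xi_0=(1,0)$. At $\xi_0$, formula \eqref{Nstar} gives $\fb((e_3,N^*),Y)=\frac{13}{12}\overline{n_3}$. Hence $X_{e_3}=\frac{12}{13}(e_3,N^*)$ there. By \eqref{abc} and \eqref{inv}, $\tn{(m^{\xi_0},\psi^{\xi_0})-X_{e_3}}\le C\ell$. It follows from \eqref{psib} that
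\begin{equation}\label{low}
\|\psi_3^{\xi_0}\|\ge c\ell^2-C\ell^3 .
\end{equation}

Now take $f\in L^2(\R^2)$ of norm one, with $\widehat f$ supported near $\xi_0$. Since $r_{e_3}=0$, the vertical component of $G(0,0,f)$ has fibres $\widehat f(\xi)(m_3^\xi+\psi_3^\xi)$. The fibres of $\mathcal Tf$ are constant on the cell, and are therefore orthogonal to $\psi^\xi_3$. The square of the norm in Theorem \ref{T2} is thus at least $\int|\widehat f(\xi)|^2\|\psi_3^\xi\|^2d\xi$. For fixed $h$ and $\eps$, the field $\psi^\xi$ depends continuously on $\xi$. Shrinking the support of $\widehat f$ to $\xi_0$ and using \eqref{low}, we obtain the theorem. \qed

\section{Norm-resolvent and energy estimates for the clamped plate}\label{Scl}

Let $F\in L^2(\omega\times I)^3$, and let $U\in V_\omega$ and $m\in H_0^1(\omega)^2\times H^2_0(\omega)$ solve \eqref{P} and \eqref{Ph}. By \eqref{DG}, the upper bound in Theorem \ref{T3} is equivalent to
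\begin{equation}\label{clgoal}
\|U-Jm\|\le C\ell\|F\| .
\end{equation}
We extend elements of $V_\omega$ by zero to $\Pi$ and write $\|\Phi\|_\fq^2=\fq(\Phi,\Phi)$. By \eqref{K1} and the Friedrichs inequality, $\|\Phi\|\le C\|\Phi\|_\fq$ on $V_\omega$. Hence $\|U\|_\fq\le C\|F\|$, and similarly $\|m\|_{H^1\times H^2}\le C\|F\|$. We may therefore assume that $\ell$ is small in terms of $\omega$.

We use the regularity theorem for the Dirichlet problem for strongly elliptic systems of mixed order \cite{Nir,ADN}, in the following form. \emph{Let $\LL$ be a constant symmetric tensor satisfying \eqref{Lb}. Then the solution operator of $\DD^*\LL\DD m=g$, $m\in H^1_0(\omega)^2\times H_0^2(\omega)$, is bounded from $H^1(\omega)^2\times L^2(\omega)$ to $H^3(\omega)^2\times H^4(\omega)$.}

This bound is uniform in $\LL$, because the tensors satisfying \eqref{Lb} form a compact set and inversion is continuous. The solution operator is also bounded from $H^{-1}\times H^{-2}$ to $H^1\times H^2$. By interpolation \cite[Chapter 1]{LM}, it is bounded from $L^2\times H^{-1}$ to $H^2\times H^3$. We apply this with $g=J^*F-\Lambda^2m$ and fix any extension of $m$ to $\R^2$, still denoted by $m$, such that
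\begin{equation}\label{reg}
\|m'\|_{H^2(\R^2)}+\|m_3\|_{H^3(\R^2)}\le C\|F\| .
\end{equation}

\subsection{Approximate solution}

Let $S$ be the Fourier cut-off to $\ell|\xi|\le t_0$. Fix a basis $M^1,\dots,M^6$ of the pairs of real symmetric matrices, write $S\DD m=\sum_jg_jM^j$, and put
\begin{equation}\label{W}
W=JSm+\sum_{j=1}^6g_j\star N[M^j].
\end{equation}
For $\ell|\xi|\le t_0$, the fibre $W_\xi$ is represented by $X=(\widehat m(\xi),N[\DD_\xi\widehat m(\xi)])\in\mathcal X$. The other fibres vanish. Thus $W\in H^1(\Pi)^3$, and \eqref{psib}, \eqref{mass} and \eqref{reg} give
\begin{equation}\label{Wm}
\|W-Jm\|+\|\Lambda(W-Sm)\|\le C\ell\|F\| .
\end{equation}

\begin{lemma}\label{Lcons}
For all $\Phi\in V_\omega$ one has $|\fq(W,\Phi)-(F,\Phi)|\le C\ell\|F\|\,\|\Phi\|_\fq$.
\end{lemma}

\begin{proof}
For $\ell|\xi|\le t_0$, write $\Phi_\xi=T_\xi(n+\varphi)$. Here $n$ is the Fourier transform of $\av\Phi$ at $\xi$. By \eqref{split}--\eqref{equiv} and \eqref{cell},
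\[
\Bigl|\bigl(A^\eps\fe_\xi(W_\xi),\fe_\xi(\Phi_\xi)\bigr)-\LL_\kappa\DD_\xi\widehat m:\overline{\DD_\xi n}\Bigr|
\le C\ell|\xi|\,|\DD_\xi\widehat m|\,\|\fe_\xi(\Phi_\xi)\| .
\]
We integrate in $\xi$ and use \eqref{reg}. For the zero-order term we use \eqref{Wm} and the identity $(\Lambda Sm,\Lambda\Phi)=(\Lambda m,\Lambda S\av\Phi)$. This gives
\begin{equation}\label{c1}
|\fq(W,\Phi)-\mathfrak g(S\av\Phi)|\le C\ell\|F\|\,\|\Phi\|_\fq,
\end{equation}
where $\mathfrak g=\fq^{\rm hom}(m,\cdot)$, with the integrals taken over $\R^2$.

By \eqref{reg} and one integration by parts, $\mathfrak g$ extends to a functional on $L^2(\R^2)^2\times H^1(\R^2)$ of norm at most $C\|F\|$. By \eqref{Ph}, it agrees with $(F,J\,\cdot)$ on $C_0^\infty(\omega)^3$, and hence on $L^2(\omega)^2\times H_0^1(\omega)$. The latter space contains $\av\Phi$, so $\mathfrak g(\av\Phi)=(F,J\av\Phi)$. Finally, \eqref{K1}, \eqref{K2} and Plancherel's identity give
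\[
\|S\av\Phi-\av\Phi\|_{L^2\times H^1}\le C\ell\|\fe(\Phi)\|,\qquad\|J\av\Phi-\Phi\|\le Ch\|\fe(\Phi)\| .
\]
Combining these facts with \eqref{c1} proves the lemma.
\end{proof}

\subsection{Boundary layer}

Let $\omega_\ell=\{x\in\omega:{\rm dist}(x,\partial\omega)<\ell\}$. For $O\subset\R^2$, define
\[
[V]_O^2=\int_{O\times I}\Bigl(|\fe(V)|^2+\ell^{-2}|V'|^2+\ell^{-2}|\nabla V_3|^2+\ell^{-4}|V_3|^2\Bigr).
\]
By \eqref{prod} and \eqref{Bb},
\begin{equation}\label{mult}
[\zeta\star V]_O\le C\,[V]_O\sum_{p=0}^2\ell^p\|\nabla^p\zeta\|_{L^\infty(O)} .
\end{equation}

\begin{lemma}\label{Lstrip}
One has $[W]_{\omega_\ell}\le C\ell^{1/2}\|F\|$.
\end{lemma}

\begin{proof}
Let $\widetilde\omega_\ell=\{x\in\R^2:{\rm dist}(x,\partial\omega)<3\ell\}$. We use the standard strip inequalities
\[
\|g\|_{L^2(\widetilde\omega_\ell)}\le C\ell^{1/2}\|g\|_{H^1(\R^2)},\qquad
\|g\|_{L^2(\omega_\ell)}\le C\ell\|\nabla g\|_{L^2(\omega_\ell)}\quad\text{if }g\in H_0^1(\omega).
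\]
The second one applies to $m'$, $m_3$ and $\nabla m_3$. Therefore
\[
[Jm]_{\omega_\ell}\le C\bigl(\|\nabla m'\|_{L^2(\omega_\ell)}+\|\nabla^2m_3\|_{L^2(\omega_\ell)}\bigr)\le C\ell^{1/2}\|F\| .
\]
Plancherel's identity and \eqref{reg} give $[J(Sm-m)]_{\R^2}\le C\ell\|F\|$.

It remains to estimate the correctors. Tile the plane by squares $O$ of side $\ell$. Since $\ell\ge\eps$, periodicity and \eqref{K0} give $[N[M^j]]_O\le C\ell$. By \eqref{mult} and the rescaled embedding $H^2(O)\subset L^\infty(O)$,
\[
[g_j\star N[M^j]]_O^2\le C\sum_{p=0}^4\ell^{2p}\|\nabla^pg_j\|^2_{L^2(O)} .
\]
We sum over the squares that meet $\omega_\ell$, all of which lie in $\widetilde\omega_\ell$. The term $p=0$ contributes at most $C\ell\|g_j\|_{H^1}^2$. The terms $p\ge1$ contribute at most $C\ell^2\|\nabla g_j\|^2$, because $\widehat g_j$ is supported in $\ell|\xi|\le1$. Since $\|g_j\|_{H^1}\le C\|F\|$, the lemma follows.
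\end{proof}

\subsection{Proof of Theorem \ref{T3}}

{\it Step 1: energy estimate.} Choose a smooth function $\zeta$ on $\overline\omega$ that equals one near $\partial\omega$, vanishes on $\omega\setminus\omega_\ell$, and satisfies $|\nabla^p\zeta|\le C\ell^{-p}$ for $p\le2$. Put $Z=\zeta\star W$. Then $Z=W$ near $\partial\omega\times I$, so that $R:=U-W+Z\in V_\omega$. By \eqref{mult} and Lemma \ref{Lstrip},
\begin{equation}\label{Z}
\|\fe(Z)\|\le C\ell^{1/2}\|F\|,\qquad\|Z\|\le C\ell^{3/2}\|F\| .
\end{equation}
Since $Z$ vanishes outside $\omega_\ell\times I$, Lemma \ref{Lcons} yields
\begin{equation}\label{Rb}
|\fq(R,\Phi)|\le C\|F\|\Bigl(\ell\|\Phi\|_\fq+\ell^{1/2}\|\fe(\Phi)\|_{L^2(\omega_\ell\times I)}\Bigr)\qquad\forall\Phi\in V_\omega .
\end{equation}
Taking $\Phi=R$ and using \eqref{Z}, we obtain
\begin{equation}\label{energy}
\|\fe(U-W)\|_{L^2(\omega\times I)}\le C\ell^{1/2}\|F\| .
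\end{equation}
Together with Lemma \ref{Lstrip}, this implies
\begin{equation}\label{Ustrip}
\|\fe(U)\|_{L^2(\omega_\ell\times I)}\le C\ell^{1/2}\|F\| .
\end{equation}

{\it Step 2: duality.} Let $U^\dagger\in V_\omega$ solve \eqref{P} with the load $R$. We apply \eqref{Rb} with $\Phi=U^\dagger$, and \eqref{Ustrip} to $U^\dagger$. This gives
\[
\|R\|^2=|\fq(R,U^\dagger)|\le C\ell\|F\|\,\|R\| .
\]
In view of \eqref{Wm} and \eqref{Z}, the estimate \eqref{clgoal} follows.

{\it Step 3: lower bound.} Take the tensor of Section \ref{Sex} with $q=1$. Fix a disc $O\Subset\omega$ and a real $w\in C_0^\infty(\omega)$ equal to $-x_1^2/2$ on $O$. Then $m=(0,0,w)$ solves \eqref{Ph} with the $z$-independent load $F=\DD^*\LL_\kappa\DD m+\Lambda^2m$, and $\|F\|\le C$. We extend $m$ by zero.

By \eqref{split} and \eqref{pert},
\[
\fe(W)=\sum_jg_j\bigl(\II_zM^j+\fe(N[M^j])\bigr)+O(\ell)\quad\text{in }L^2(\Pi).
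\]
Moreover, $S\DD m=(0,-\sigma_*)+O(\ell)$ uniformly on $O$, because $\widehat w$ decays rapidly. Hence, by \eqref{energy}, the error $V=U-Jm$ satisfies
\[
\|\fe(V)-\fe(N^*)\|_{L^2(O\times I)}\le C\ell^{1/2}.
\]
Fix $\phi\in C_0^\infty(O\times I)$ with $\int z\phi=1$. By \eqref{Nstar}, as $\ell\to0$,
\[
\int\fe(V)_{11}\,\phi\cos\frac{2\pi x_1}\eps\to\frac1{16},\qquad\int\fe(V)_{13}\,\phi\to\frac1{16}.
\]
Integration by parts bounds these integrals by $C\eps^{-1}\|V\|$ and $Ch^{-1}\|V\|$, respectively. Therefore $\|V\|\ge c\max\{h,\eps\}$ for small $\ell$. \qed

\section{The regimes $h\ll\eps$ and $h\gg\eps$: proof of Theorem \ref{T4}}\label{Sext}

{\it Step 1: change of the tensor.} Let $m$ and $m^s$ solve \eqref{Ph} with the same load and with the tensors $\LL_\kappa$ and $\LL_s$. Then
\[
\fq^{\rm hom}(m-m^s,n)=\bigl((\LL_s-\LL_\kappa)\DD m^s,\DD n\bigr).
\]
On $\R^2$ we have $\|\Lambda Jn\|^2\le C\fq^{\rm hom}(n,n)$ for either tensor. For the load $\Lambda F$, it follows that $\|\DD m^s\|\le C\|F\|$ and $\|\Lambda J(m-m^s)\|\le C|\LL_\kappa-\LL_s|\,\|F\|$. On $\omega$ we have $\|Jn\|^2\le C\fq^{\rm hom}(n,n)$, so the same bounds hold with both factors $\Lambda$ omitted. The two estimates now follow from Theorems \ref{T1} and \ref{T3}.

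{\it Step 2: convergence of the tensors.} Such continuity in the ratio is known, cf.\ \cite{Caill,NV}. We include a proof under our assumptions. The two fields in \eqref{R} are the strong limits of $e^\kappa(\psi)$, as $\kappa\to0$ and $\kappa\to\infty$, for
\[
\psi=(a-z\nabla\phi,\kappa^{-1}\phi)+\kappa\int_0^zb\quad\text{and}\quad\psi=\varphi+\kappa\int_0^zb,
\]
respectively. Hence $\limsup_{\kappa\to s}\LL_\kappa M:M\le\LL_sM:M$.

The minimising strains $e^\kappa(\psi_\kappa)$ in \eqref{L} are bounded in $L^2(Q)$. By weak lower semicontinuity, it remains to show that each of their weak limit points belongs to $\mathcal R_s$. It is enough to check this for each Fourier mode in $y$. For the mode $k=0$, the upper left block vanishes, so the mode has the form $\sym(b(z)\otimes e_3)$ and lies in both spaces.

For $k\ne0$, rotate the plane so that $k=(|k|,0)$. The Fourier coefficient $\Sigma(z)$ of $e^\kappa(\psi_\kappa)$ satisfies, in the sense of distributions,
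\[
\Sigma_{22}=0,\qquad\partial_z\Sigma_{12}=\ii\kappa|k|\Sigma_{23},\qquad
\partial_z^2\Sigma_{11}=2\ii\kappa|k|\,\partial_z\Sigma_{13}+\kappa^2|k|^2\Sigma_{33}.
\]
As $\kappa\to0$, any weak limit has $\Sigma_{22}=0$, with $\Sigma_{12}$ constant and $\Sigma_{11}$ affine in $z$. As $\kappa\to\infty$, any weak limit has $\Sigma_{22}=\Sigma_{23}=\Sigma_{33}=0$. By \eqref{R}, these conditions characterise the $k$-th modes of $\mathcal R_0$ and $\mathcal R_\infty$, respectively. \qed

\section{Concluding remarks}

\noindent 1. Replacing $J_h$ by $J_0$ in \eqref{D} changes $D_\omega(h^{-2})$ by $O(h)$, and $J_0$ is an isometry. Let $\lambda_j$ and $\mu_j$ be the ordered eigenvalues of $h^{-2}\A_\omega^{h,\eps}$ and $h^{-2}\A_\omega^{\rm hom}$. Theorem \ref{T3} and the min-max principle give
\[
\bigl|(1+\lambda_j)^{-1}-(1+\mu_j)^{-1}\bigr|\le C\max\{h,\eps\},
\]
with $C$ independent of $j$ and of $h/\eps$.

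\medskip
\noindent 2. We do not claim a rate for the convergence $\LL_\kappa\to\LL_s$. The explicit rates in Theorems \ref{T1} and \ref{T3} are obtained by keeping the actual ratio $\kappa$ in the cell problem. Optimality is proved for \eqref{main} and for Theorem \ref{T3}, but not for \eqref{main2}.

\end{document}
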